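# Supersolvability without gradedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite graded lattice with a maximal chain of left modular elements is supersolvable: that chain and any other chain generate a distributive sublattice. We remove the hypothesis of gradedness. In any bounded lattice, a finite chain of left modular elements and an arbitrary finite chain lie, with their pairwise meets and joins, in a subposet which is a trim, congruence uniform lattice. This yields a characterization of left modular chains, and for maximal chains it holds in posets as well. We classify the lattices that arise from maximal chains and determine when they are distributive, which recovers the graded theorem. We also show that "subposet" cannot be improved to "sublattice". These results answer questions of McNamara and Thomas.

## 1. Introduction

### Known results

An element $x$ of a lattice is *left modular* if $y\vee(x\wedge z)=(y\vee x)\wedge z$ for all $y\le z$. Stanley [St] calls a finite lattice *supersolvable* if it has a maximal chain $M$ that generates a distributive sublattice with every other chain. The following results are known.

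* A finite **graded** lattice with a maximal chain of left modular elements is supersolvable. McNamara and Thomas [MT] deduced this from work of Liu [Li] and McNamara [Mc], and Thomas [T1] gave a direct proof. It is extended to **graded** posets in [MT].
* Foldes and Woodroofe [FW] replaced gradedness by the condition that $x\vee(z\wedge x')=(x\vee z)\wedge x'$ for all $x<x'$ in $M$ and all $z$. For a left modular maximal chain, this condition is equivalent to gradedness.
* Thomas [T2] introduced trim lattices as an ungraded analogue of distributive lattices. A finite **semidistributive** lattice with a left modular maximal chain is trim [Mü]. See [AIMP] for infinite versions.

None of these results covers a general ungraded left modular lattice. McNamara and Thomas write that "it remains an open problem to appropriately extend the definition of supersolvability to ungraded posets" [MT, §1]. In search of a "full generalization" of the graded theorem, they ask what can be said about the poset $Q_M(m)$ generated by $M$ and a maximal chain $m$. In particular, they ask whether it is a lattice, and whether anything can be said when the ambient poset is a lattice [MT, end of §4]. We know of no earlier answer to these questions.

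### Definitions

All posets are bounded, with $\hat0\neq\hat1$, but need not be finite. Subposets carry the induced order. We write $[n]=\{1,\dots,n\}$. Throughout,
$$M:\ \hat0=x_0<\dots<x_n=\hat1,\qquad C:\ \hat0=y_0<\dots<y_r=\hat1$$
denote finite chains.

Following [MT], an element $x$ of a poset $P$ is *viable* if $x\wedge z$ and $x\vee z$ exist for all $z$ and, for all $y\le z$, both
$$\min\{w\in[y,z]: x\wedge z\le w\}\quad\text{and}\quad\max\{w\in[y,z]: w\le x\vee y\}\tag{1}$$
exist. It is *left modular* if these two elements always coincide. Their common value is then written $\langle y,x,z\rangle$. In a lattice every element is viable, left modularity has its usual meaning, and $\langle y,x,z\rangle=y\vee(x\wedge z)$. A chain is called viable or left modular if all its elements are.

Let $M$ be left modular. A subset of $P$ is *closed* if it contains $M$ and contains $\langle y,x,z\rangle$ whenever $x\in M$ and $y\le z$ belong to it. Let $R_M(A)$ be the least closed set containing $A$. If $M$ and $m$ are maximal chains, then $R_M(m)$ is the poset $Q_M(m)$ of [MT].

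A finite lattice is *trim* [T2] if, for some $N$, it has a left modular maximal chain of length $N$, exactly $N$ join-irreducibles and exactly $N$ meet-irreducibles. It is *congruence uniform* if it can be built from the one-element lattice by doubling intervals. Equivalently, it is a bounded homomorphic image of a free lattice [Da]. Such lattices are semidistributive.

For viable $M$, put
$$\Gamma(M,C)=\{x\wedge y,\ x\vee y: x\in M,\ y\in C\}.$$
This finite subposet contains $M\cup C$. Let $T(M,C)$ be its Dedekind–MacNeille completion.

### New results

**Theorem A.** *Suppose that $P$ is a lattice and $M$ is any finite chain from $\hat0$ to $\hat1$, or that $P$ is a poset and $M$ is a viable finite maximal chain. The following are equivalent.*

1. *$M$ is left modular.*
2. *For every $C$, the set $\Gamma(M,C)$ lies in a subposet of $P$ which is a trim lattice and has a longest chain containing $M$.*
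3. *Condition 2 holds for all $C$ with at most four elements.*

*When they hold, $T(M,C)$ is trim and congruence uniform. The subposet in condition 2 can then be taken to be a copy of $T(M,C)$ inside $R_M(C)$.*

Condition 2 is thus an ungraded form of supersolvability that is equivalent to left modularity. The next theorem says, one chain at a time, when it reduces to the classical form.

**Theorem B.** *Let $M$ be a left modular maximal chain of length $n$ in a poset $P$. For a chain $C$, the following are equivalent.*

1. *Each element of $C$ lies on some chain of length $n$.*
2. *There are no $y\in C$ and $i\in[n]$ with $x_{i-1}\wedge y=x_i\wedge y$ and $x_{i-1}\vee y=x_i\vee y$.*
3. *$T(M,C)$ is distributive.*
4. *$R_M(C)$ is a distributive lattice.*

*When they hold, $R_M(C)\cong T(M,C)$. If moreover $P$ is a lattice, then $R_M(C)$ is the sublattice generated by $M\cup C$.*

If $P$ is graded, condition 1 always holds. This gives the theorem of [T1] and its extension to graded posets in [MT]. The hypothesis of [FW] implies condition 2 for every $C$, so their sufficient condition follows too.

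For maximal $M$ we classify the lattices $T(M,C)$. Define the *position* of $C$ to be the sequence of intervals $([a_i,b_i])_{i\in[n]}$, where
$$a_i=\max\{a: x_i\not\le x_{i-1}\vee y_a\},\qquad b_i=\min\{b: x_i\wedge y_b\not\le x_{i-1}\}.$$

**Theorem C.** *For a left modular maximal chain $M$, the position of $C$ determines $T(M,C)$, with its two chains, up to isomorphism. A sequence of integer intervals with $0\le a_i<b_i\le r$ occurs as a position if and only if:*

* *(i) each interval $[c-1,c]$ with $c\in[r]$ occurs in it;*
* *(ii) for each $i$, the interval $[b_i-1,b_i]$ occurs at some index $\le i$, and $[a_i,a_i+1]$ occurs at some index $\ge i$.*

*Every such sequence occurs in a finite lattice.*

For $r=n$ these sequences are the permutations of the unit intervals, so positions generalize Jordan–Hölder permutations. The pentagon corresponds to the sequence $[1,2],[0,2],[0,1]$.

Finally, we show that the generated sublattice and the poset $Q_M(m)$ admit no such description.

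**Theorem D.** *Let $L$ be a finite lattice with a left modular maximal chain $M$, and let $A\subseteq L$. There are a finite lattice $L'$ containing $L$ as an interval, a left modular maximal chain $M'\supseteq M$ of $L'$, and a single element $y\in L'$ such that*
$$R_{M'}(\{y\})\cap L=R_M(A).$$
*Consequently:*

1. *Every finite left modular lattice is an interval in a finite lattice generated by a left modular maximal chain and one further element.*
2. *"Subposet" cannot be replaced by "sublattice" in Theorem A.*
3. *$Q_M(m)$ need not be a lattice, even when the ambient poset is a finite lattice.*

### Standard facts

We use the following published results.

* **(S1)** An element $x$ of a lattice is left modular if and only if there are no $u<v$ with $x\wedge u=x\wedge v$ and $x\vee u=x\vee v$ [LS, Theorem 1.4].
* **(S2)** In a trim lattice, every element of a longest chain is left modular, and no sublattice is isomorphic to the diamond $M_3$ [T2, Lemmas 5 and 3 of the arXiv version].
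* **(S3)** Let $j\ne j'$ be join-irreducibles of a finite lattice, and let $j'_*$ be the lower cover of $j'$. Write $j\,D\,j'$ if some $p$ satisfies $j\le j'\vee p$ and $j\not\le j'_*\vee p$. If neither the lattice nor its dual has a $D$-cycle, then the lattice is congruence uniform [Da], [FJN, Chapter II].
* **(S4)** If $M$ is a left modular maximal chain of a finite lattice and $y\le z$, then $\{\langle y,x,z\rangle:x\in M\}$ is a maximal chain of $[y,z]$ [MT, §2].

We also use the basic properties of the Dedekind–MacNeille completion of a poset $\Gamma$. It preserves the meets and joins that exist in $\Gamma$, and each of its elements is both a join and a meet of elements of $\Gamma$.

## 2. Segments

In this section $P$ and $M$ are as in Theorem A, and $M$ is left modular.

By (1), for $x\in M$ and $y\le w\le z$,
$$\langle y,x,z\rangle\le w\iff x\wedge z\le w,\qquad w\le\langle y,x,z\rangle\iff w\le x\vee y.\tag{2}$$
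The first description in (1) shows that $\langle y,x,z\rangle$ is monotone in $y$ and in $x$. The second shows that it is monotone in $z$. Also $\langle\hat0,x,z\rangle=x\wedge z$ and $\langle y,x,\hat1\rangle=x\vee y$.

**Lemma 1.** *For $y\le z$ and $k<i$, the following are equivalent:*

* *(a) $x_i\wedge z\le x_k\vee y$;*
* *(b) $x_l\wedge z\le x_{l-1}\vee y$ for all $l$ with $k<l\le i$;*
* *(c) $\langle y,x_k,z\rangle=\langle y,x_i,z\rangle$.*

*Proof.* Put $w_l=\langle y,x_l,z\rangle$. Monotonicity gives (a)⇒(b). For (c)⇒(a), note that $x_i\wedge z\le w_i=w_k\le x_k\vee y$.

Assume (b), and let $k<l\le i$. We show that $w_l=w_{l-1}$. If $P$ is a lattice, then
$$w_l=y\vee(x_l\wedge z)\le(y\vee x_{l-1})\wedge z=w_{l-1}\le w_l.$$

Now suppose that $M$ is maximal. If $x_l\wedge z\le x_{l-1}$, then $x_l\wedge z=x_{l-1}\wedge z$, and the first description in (1) gives $w_l=w_{l-1}$. Otherwise, maximality gives
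$$x_l=x_{l-1}\vee(x_l\wedge z)\le x_{l-1}\vee y.$$
Then $x_l\vee y=x_{l-1}\vee y$, and the second description gives $w_l=w_{l-1}$. ∎

Fix $C$. Call a triple $(i,a,b)$, with $i\in[n]$ and $0\le a<b\le r$, *active* if
$$x_i\wedge y_b\not\le x_{i-1}\vee y_a.$$
Call it a *segment in row $i$* if, in addition, $[a,b]$ is minimal under inclusion among the active triples with this $i$. For a segment $s=(i_s,a_s,b_s)$, put
$$j_s=x_{i_s}\wedge y_{b_s},\qquad m_s=x_{i_s-1}\vee y_{a_s},\qquad \ell(s)=b_s-a_s.$$
Thus $j_s\not\le m_s$.

**Lemma 2.** *We have $x_i\wedge y_b\not\le x_k\vee y_a$ if and only if some segment $s$ satisfies*
$$k<i_s\le i\quad\text{and}\quad a\le a_s<b_s\le b.$$
*For any such $s$, we have $j_s\le x_i\wedge y_b$ and $x_k\vee y_a\le m_s$.*

*Proof.* The last sentence is clear, and it proves the "if" direction. Conversely, $x_i\wedge y_b\not\le x_k\vee y_a$ forces $k<i$ and $a<b$. By Lemma 1, some $(l,a,b)$ with $k<l\le i$ is active. Shrink $[a,b]$ to obtain a segment. ∎

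All of this is self-dual. Reversing the order of $P$ sends a segment $(i,a,b)$ to the segment $(n+1-i,\,r-b,\,r-a)$. It exchanges $j_s$ with $m_s$ and preserves $\ell(s)$.

Call a family of pairs $(j_s,m_s)$ in a lattice *separating* if, for all $p$ and $q$,
$$p\not\le q\iff j_s\le p\text{ and }q\le m_s\text{ for some }s.\tag{3}$$
In particular, this forces $j_s\not\le m_s$. The definition is modelled on the well separated lattices of [RST]. The next lemma adapts the argument of [T2, Lemma 5], credited there to McNamara; compare also [AIMP].

**Lemma 3.** *Given a separating family, suppose that $z$ satisfies $j_s\le z$ or $z\le m_s$ for each $s$. Then $z$ is left modular.*

*Proof.* Let $p\le q$, and suppose that $(p\vee z)\wedge q\not\le p\vee(z\wedge q)$. By (3), some $s$ satisfies
$$j_s\le p\vee z,\qquad j_s\le q,\qquad p\le m_s,\qquad z\wedge q\le m_s.$$
If $j_s\le z$, then $j_s\le z\wedge q\le m_s$. If $z\le m_s$, then $j_s\le p\vee z\le m_s$. Both are impossible. ∎

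## 3. Proof of Theorem A

In Steps 1–4, assume that $M$ is left modular. Fix $C$, and write $\Gamma=\Gamma(M,C)$ and $T=T(M,C)$.

### Step 1. The segments give a separating family in $T$

The elements $x_i\wedge y_b$ and $x_k\vee y_a$ have the same meaning in $P$, $\Gamma$ and $T$. Since
$$x_k\vee y_a=(x_k\wedge y_r)\vee(x_n\wedge y_a),$$
every element of $T$ is a join of elements $x_i\wedge y_b$. Dually, every element is a meet of elements $x_k\vee y_a$.

So if $p\not\le q$ in $T$, there are $x_i\wedge y_b\le p$ and $x_k\vee y_a\ge q$ with $x_i\wedge y_b\not\le x_k\vee y_a$. Lemma 2 gives a segment $s$ with $j_s\le p$ and $q\le m_s$. The reverse implication in (3) holds because $j_s\not\le m_s$.

Applying (3) with $q=\bigvee\{j_s:j_s\le p\}$ shows that $p=q$. So every element of $T$ is a join of elements $j_s$ and, dually, a meet of elements $m_s$.

### Step 2. $T$ is trim, and a longest chain contains $M$

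Distinct segments in the same row are not nested, so they have different left endpoints. Number the segments $1,\dots,N$ in lexicographic order of $(i_s,a_s)$. We claim that
$$s<t\ \Longrightarrow\ j_s\le m_t.\tag{4}$$
Otherwise, Lemma 2 gives a segment $e$ with $i_t\le i_e\le i_s$ and $a_t\le a_e<b_e\le b_s$. Since $s<t$, all three segments lie in one row, and $a_s<a_t$. Then $[a_e,b_e]\subsetneq[a_s,b_s]$, contradicting the minimality of $s$.

For $0\le t\le N$, put $z_t=j_1\vee\dots\vee j_t$ in $T$. By (4), the element $z=z_t$ satisfies
$$j_s\le z\ \text{ for } s\le t,\qquad z\le m_s\ \text{ for } s>t.\tag{5}$$
Thus $\hat0=z_0<\dots<z_N=\hat1$, and each $z_t$ is left modular in $T$ by Lemma 3.

The length of a finite lattice is at most its number of join-irreducibles. By Step 1, every join-irreducible of $T$ is one of $j_1,\dots,j_N$. Hence $T$ has length exactly $N$, and the $j_s$ are distinct and are exactly the join-irreducibles. Dually, the $m_s$ are distinct and are exactly the meet-irreducibles. So $T$ is trim.

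By (3), at most one element satisfies (5) for a given $t$. The element $x_i$ satisfies (5) when $t$ is the number of segments in rows $1,\dots,i$. Hence $M\subseteq\{z_0,\dots,z_N\}$.

### Step 3. $T$ is congruence uniform

We first show that, for segments $t$ and $q$,
$$j_t\not\le m_q\ \text{ and }\ (j_t)_*\le m_q\quad\Longrightarrow\quad t=q\ \text{ or }\ \ell(t)<\ell(q).\tag{6}$$
Under this hypothesis, $t$ is the only segment $e$ with $j_e\le j_t$ and $j_e\not\le m_q$.

Lemma 2 gives a segment $e$ with $i_q\le i_e\le i_t$, $a_q\le a_e$ and $b_e\le b_t$. It satisfies $j_e\le j_t$ and $m_q\le m_e$, so $j_e\not\le m_q$ and $e=t$. Therefore $i_q\le i_t$ and $a_q\le a_t$.

If $b_q\le b_t$, then $j_q\le j_t$; since $j_q\not\le m_q$, this gives $q=t$. If $b_q>b_t$, then $\ell(q)>\ell(t)$. This proves (6).

Write $m^*$ for the upper cover of a meet-irreducible $m$. The dual of (6) is
$$j_s\not\le m_q\ \text{ and }\ j_s\le m_q^*\quad\Longrightarrow\quad q=s\ \text{ or }\ \ell(q)<\ell(s).\tag{7}$$

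Now suppose that $j_s\,D\,j_t$, with witness $p$. Choose $m$ maximal subject to $m\ge(j_t)_*\vee p$ and $m\not\ge j_s$. Every element strictly above $m$ is above $j_s$. Hence $m$ is a meet-irreducible, say $m_q$, and $j_s\le m_q^*$. Also $j_t\not\le m_q$, since otherwise $j_s\le j_t\vee p\le m_q$.

So both (6) and (7) apply. As $s\ne t$, they give $\ell(t)<\ell(s)$. Thus $T$ has no $D$-cycle. By self-duality, neither has its dual, and (S3) applies.

### Step 4. $T$ embeds in $P$

We adapt the map in Birkhoff's proof that two chains in a modular lattice generate a distributive sublattice, as presented in [T1].

For $p\in T$ and $b\in[r]$, let $h(b)$ be the largest $i$ with $x_i\wedge y_b\le p$. Define elements of $P$ by
$$w_0=\hat0,\qquad w_b=\langle w_{b-1},x_{h(b)},y_b\rangle,\qquad \varphi(p)=w_r.$$
This makes sense because, inductively, $w_{b-1}\le y_{b-1}\le y_b$. The map $\varphi$ is order-preserving, and its image lies in $R_M(C)$. Since $x_{h(b)}\wedge y_b\le w_b\le w_r$,
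$$x_i\wedge y_b\le p\ \Longrightarrow\ x_i\wedge y_b\le\varphi(p).\tag{8}$$
We claim also that
$$p\le x_k\vee y_a\ \Longrightarrow\ \varphi(p)\le x_k\vee y_a.\tag{9}$$

Assume $p\le x_k\vee y_a$. For $b\ge a$, put $c_b=\langle y_a,x_k,y_b\rangle$. We prove $w_b\le c_b$ by induction on $b$. For $b=a$, we have $w_a\le y_a=c_a$.

Let $b>a$. If $h(b)\le k$, then clearly $x_{h(b)}\wedge y_b\le c_b$. If $h(b)>k$, apply Lemma 1 to the inequality $x_{h(b)}\wedge y_b\le x_k\vee y_a$. It gives $c_b=\langle y_a,x_{h(b)},y_b\rangle$, so again $x_{h(b)}\wedge y_b\le c_b$. Moreover,
$$w_{b-1}\le c_{b-1}\le c_b\le y_b.$$
So (2) gives $w_b\le c_b$. Taking $b=r$ proves (9).

If $p\not\le q$, then (3), (8) and (9) give a segment $s$ with $j_s\le\varphi(p)$ and $\varphi(q)\le m_s$. Hence $\varphi(p)\not\le\varphi(q)$, and $\varphi$ is an order embedding.

Finally, $\varphi$ fixes $\Gamma$ pointwise. Let $p=x_i\wedge y_b$. Then (8) gives $p\le\varphi(p)$, and (9), applied to $x_i\vee y_0$ and $x_0\vee y_b$, gives $\varphi(p)\le p$. For $p=x_k\vee y_a$, exchange the roles of (8) and (9).

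This proves 1⇒2 and the final assertions of Theorem A. The implication 2⇒3 is trivial.

### Step 5. Condition 3 implies condition 1

Let $x\in M$ and $y\le z$. Let $u$ be the minimum and $v$ the maximum in (1).

Apply condition 3 to $\{\hat0,y,z,\hat1\}$, and let $w$ be the join of $y$ and $x\wedge z$ in the resulting lattice. That lattice contains $z$ and $x\vee y$, so $w\le z$ and $w\le x\vee y$. Hence $u\le w\le v$. It follows that
$$x\wedge u=x\wedge v=x\wedge z,\qquad x\vee u=x\vee v=x\vee y.$$

Now apply condition 3 to $\{\hat0,u,v,\hat1\}$. The resulting trim lattice contains the meets and joins of $x$ with $u$ and $v$, so they are meets and joins there too. By (S2), $x$ is left modular in that lattice. By (S1), $u=v$. ∎

## 4. Maximal chains: proofs of Theorems B and C

Let $M$ be a left modular maximal chain of a poset $P$. For $z\in P$, put
$$F(z)=\{i\in[n]:x_i\wedge z\not\le x_{i-1}\},\qquad I(z)=\{i\in[n]:x_i\not\le x_{i-1}\vee z\}.$$
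The map $F$ preserves order and $I$ reverses it. If $i\in F(v)$, then $x_{i-1}\vee(x_i\wedge v)=x_i$. Therefore, for all $u,v\in P$,
$$x_i\wedge v\not\le x_{i-1}\vee u\iff i\in F(v)\cap I(u).\tag{10}$$

Taking $u=v$ shows that $F(u)\cap I(u)=\emptyset$. If $u<v$, then Lemma 1 with $k=0$ and $i=n$ shows that $F(v)\cap I(u)\neq\emptyset$. Hence
$$u<v\ \Longrightarrow\ F(u)\subsetneq F(v)\ \text{ and }\ I(u)\supsetneq I(v).\tag{11}$$

By (10), row $i$ contains exactly one segment, namely $(i,a_i,b_i)$, where $[a_i,b_i]$ is the $i$th term of the position of $C$. We index segments by their rows. Note that $i\in F(j_i)\cap I(m_i)$.

Define a relation on $[n]$ by
$$i\to k\iff\text{some } l \text{ satisfies } k\le l\le i,\ \ a_k\le a_l,\ \ b_l\le b_i.\tag{12}$$
By Lemma 2, $j_i\not\le m_k$ if and only if $i\to k$.

### Proof of Theorem B

Condition 2 says that $F(y)\cup I(y)=[n]$ for all $y\in C$.

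**1⇒2.** Suppose $y$ is $k$ steps from the bottom of a chain of length $n$. By (11), $|F(y)|\ge k$ and $|I(y)|\ge n-k$. These sets are disjoint, so they cover $[n]$.

**2⇒3.** Condition 2 gives $b_i=a_i+1$ for every $i$. So $i\to k$ implies $k\le i$ and $b_k\le b_i$, and hence $j_k\le j_i$.

Let $p\in T=T(M,C)$. If $p\not\le m_k$, then some $j_i\le p$ satisfies $i\to k$, so $j_k\le p$. Thus, for each $k$, exactly one of $j_k\le p$ and $p\le m_k$ holds. The injective map
$$X(p)=\{k:j_k\le p\}$$
therefore sends meets to intersections and joins to unions. So $T$ is distributive.

**2⇒4, and the final assertions.** By (8) and (9), we have $F(\varphi(p))\supseteq X(p)$ and $I(\varphi(p))\supseteq[n]\setminus X(p)$. Both inclusions are equalities, since $F$ and $I$ are disjoint.

Suppose that $z=\varphi(p)\vee\varphi(q)$ exists in $P$. Then $z\le\varphi(p\vee q)$ and
$$F(z)\supseteq X(p)\cup X(q)=F(\varphi(p\vee q)).$$
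By (11), $z=\varphi(p\vee q)$. The same argument with $I$ shows that $\varphi(p)\wedge\varphi(q)=\varphi(p\wedge q)$ whenever this meet exists in $P$.

Let $p\le q$ in $T$, let $x\in M$, and put $w=p\vee(x\wedge q)$ in $T$. Then $\varphi(p)\le\varphi(w)\le\varphi(q)$, and
$$x\wedge\varphi(q)=\varphi(x\wedge q)\le\varphi(w)\le\varphi(x\vee p)=x\vee\varphi(p).$$
By (2), $\varphi(w)=\langle\varphi(p),x,\varphi(q)\rangle$. So $\varphi(T)$ is closed. Since $C\subseteq\varphi(T)\subseteq R_M(C)$, we get $R_M(C)=\varphi(T)\cong T$, which is distributive.

If $P$ is a lattice, we have shown that $\varphi(T)$ is a sublattice containing $M\cup C$. Every such sublattice is closed and so contains $R_M(C)$. Thus $R_M(C)$ is the sublattice generated by $M\cup C$.

**3⇒1 and 4⇒1.** In either case, $M\cup C$ lies in a subposet of $P$ that is a distributive lattice. This lattice has finite length by (11), so it is graded. It has $M$ as a maximal chain, so each of its elements lies on a chain of length $n$. ∎

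### Proof of Theorem C

We use Markowsky's representation of finite lattices [Ma]. The relation (12) is in the spirit of the factorization systems of [RST].

Call a pair $(X,Y)$ of subsets of $[n]$ *orthogonal* if there is no arrow from $X$ to $Y$. Call it *maximal* if neither set can be enlarged while keeping this property. The maximal orthogonal pairs, ordered by inclusion of $X$, form a lattice $E$. Meets in $E$ are given by intersecting first components.

**Uniqueness.** The $j_i$ and $m_k$ are the irreducibles of $T(M,C)$. By Markowsky's representation,
$$p\mapsto(\{i:j_i\le p\},\ \{k:p\le m_k\})$$
is an isomorphism $T(M,C)\to E$. It sends
$$x_i\mapsto([i],\ [n]\setminus[i]),\qquad y_c\mapsto(\{l:b_l\le c\},\ \{l:a_l\ge c\}).\tag{13}$$
Both $E$ and these images depend only on the position.

**Necessity.** Apply Lemma 2 to $x_n\wedge y_c\not\le x_0\vee y_{c-1}$. It gives a segment with interval $[c-1,c]$, which proves (i).

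By the minimality of $b_i$, we have $x_i\wedge y_{b_i}\not\le x_0\vee y_{b_i-1}$. Lemma 2 gives a segment with interval $[b_i-1,b_i]$ in a row $\le i$. The other half of (ii) is dual.

**Sufficiency.** Given a sequence satisfying (i) and (ii), define $\to$ by (12) and form $E$. The relation is reflexive, so the two components of an orthogonal pair are disjoint.

Let $(X,Y)\in E$. If $l\le i$ and $b_l\le b_i$, then $l\to k$ implies $i\to k$. Hence
$$i\in X,\quad l\le i,\quad b_l\le b_i\quad\Longrightarrow\quad l\in X.$$
Dually,
$$k\in Y,\quad k\le l,\quad a_k\le a_l\quad\Longrightarrow\quad l\in Y.$$

Suppose $(X,Y)\not\le(X',Y')$. Then $i\to k$ for some $i\in X$ and $k\in Y'$, and the witness $l$ in (12) lies in $X\cap Y'$. Conversely, $X\cap Y'\ne\emptyset$ implies $X\not\subseteq X'$.

Let $j_l$ be the least element of $E$ whose first component contains $l$. Let $m_l$ be the greatest element whose second component contains $l$. We have just shown that the pairs $(j_l,m_l)$ form a separating family.

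Define $x_i$ and $y_c$ by (13). Each $x_i$ is orthogonal and has complementary components, so it belongs to $E$. The $x_i$ form a maximal chain, and they are left modular by Lemma 3.

Each $y_c$ is orthogonal, since an arrow $i\to k$ between its components would give
$$c\le a_k\le a_l<b_l\le b_i\le c.$$
It is also maximal:

* If $b_i>c$, then (ii) gives $l\le i$ with interval $[b_i-1,b_i]$. Then $a_l\ge c$ and $i\to l$.
* If $a_k<c$, then (ii) gives $l\ge k$ with interval $[a_k,a_k+1]$. Then $b_l\le c$ and $l\to k$.

By (i), $\hat0=y_0<\dots<y_r=\hat1$.

Finally, for $z=(X,Y)\in E$, the first component of $x_i\wedge z$ is $X\cap[i]$. So $F(z)=X$, and dually $I(z)=Y$. By (13), the position of the chain $(y_c)$ is the given sequence. ∎

## 5. Proof of Theorem D

We first describe how to add an atom to a left modular chain.

**Lemma 4.** *Let $K$ be a finite lattice with a left modular maximal chain $M_K$. Let $G\subseteq K$ contain $\hat0$ and be closed under joins. Assume:*

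> *(∗) For $g<h$ in $G$ and $x\in M_K$, either $g\vee x\neq h\vee x$, or some $e\in G$ satisfies $e\le h\wedge x$ and $e\not\le g$.*

*Then the subposet $K[G]=(G\times\{0\})\cup(K\times\{1\})$ of $K\times\{0<1\}$ is a lattice, with left modular maximal chain $\{(\hat0,0)\}\cup(M_K\times\{1\})$. If $S\subseteq K$ is closed and contains $G$, then $(G\times\{0\})\cup(S\times\{1\})$ is closed in $K[G]$.*

*Proof.* The set $K[G]$ has a least element and is closed under componentwise joins, so it is a lattice. The stated chain is clearly maximal. Call the last coordinate the *level*. Meets in level $1$ are computed in $K$. Also $(g,0)\wedge(x,1)=(e,0)$, where $e$ is the largest element of $G$ below $g\wedge x$.

We check (S1) for $(x,1)$ with $x\in M_K$, and a pair $u<v$. If both are in level $1$, use the left modularity of $x$. If they are in different levels, so are their meets with $(x,1)$. If both are in level $0$, use (∗).

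For the last assertion, let $u\le v$ belong to the given set. If $v$ is in level $0$, so is $\langle u,(x,1),v\rangle$. Otherwise write $u=(u',\varepsilon)$ and $v=(v',1)$, with $u'\le v'$ in $S$. Then
$$\langle u,(x,1),v\rangle=(\langle u',x,v'\rangle,1)\in S\times\{1\}.\qquad∎$$

We prove Theorem D in two steps.

### Step 1. Replacing a set by a chain

Write $A=\{p_1,\dots,p_k\}$. Adding $\hat0$ if necessary, assume $k\ge1$. Put $R=R_M(A)$. Inside $L\times2^{[k]}$, let
$$K=(L\times\{\emptyset\})\ \cup\ \{(p_t,\{t\}):t\in[k]\}\ \cup\ (\{\hat1\}\times2^{[k]}).$$
This set has a greatest element and is closed under componentwise meets, so it is a lattice. It contains $L=L\times\{\emptyset\}$ as an interval. Since every $(\hat1,\sigma)$ belongs to $K$, the second projection is a lattice homomorphism.

Consider the maximal chain
$$M_K=(M\times\{\emptyset\})\cup\{(\hat1,[t]):t\in[k]\}.$$
We check (S1) for $x=(\xi,\sigma)\in M_K$ and $u<v$ in $K$.

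* If $u$ and $v$ have different second coordinates, use the distributivity of $2^{[k]}$.
* If $u,v\in L$, then either $x\in M$, and we use left modularity in $L$, or $x\ge v$, and the meets differ.
* Otherwise $u=(p_t,\{t\})$ and $v=(\hat1,\{t\})$, with $p_t\ne\hat1$. The meets with $x$ differ unless $\xi\le p_t$. In that case $\sigma=\emptyset$, so $x\le u$ and the joins differ.

So $M_K$ is left modular.

The set $S=\{(p,\sigma)\in K:p\in R\}$ is closed. To see this, let $u\le v$ in $S$, let $x=(\xi,\sigma)\in M_K$, and put $w=u\vee(x\wedge v)$. Every element of $K\setminus L$ lies in $S$, so assume $w\in L$. Then $u$ and $x\wedge v$ lie in $L$. Writing $u_1,v_1$ for first coordinates, we get $w=\langle u_1,\xi,v_1\rangle\in R$.

Put
$$g_\emptyset=(\hat0,\emptyset),\qquad g_{\{t\}}=(p_t,\{t\}),\qquad g_\sigma=(\hat1,\sigma)\ \text{ for }|\sigma|\ge2.$$
Then $g_\sigma\vee g_\tau=g_{\sigma\cup\tau}$, so $G=\{g_\sigma:\sigma\subseteq[k]\}$ is closed under joins. It is contained in $S$.

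To check (∗), let $\sigma\subsetneq\tau$ and choose $t\in\tau\setminus\sigma$. If $x\ge(\hat1,[t])$, take $e=g_{\{t\}}$. Otherwise $t$ lies in the second coordinate of $g_\tau\vee x$ but not in that of $g_\sigma\vee x$.

Let $L_1=K[G]$, with the chain $M_1$ from Lemma 4. Identify $L$ with its copy in level $1$, which is an interval of $L_1$. Let $C_1$ be the chain consisting of the elements $(g_{\{t,\dots,k\}},0)$ for $t\in[k]$. By Lemma 4, $R_{M_1}(C_1)\cap L\subseteq R$.

For the reverse inclusion, start from $(g_{\{t,\dots,k\}},0)$ and apply three operations with elements of $M_1$:

1. Meet with $((\hat1,[t]),1)$, obtaining $(g_{\{t\}},0)$.
2. Join with $(g_\emptyset,1)$, obtaining $(g_{\{t\}},1)$.
3. Meet with the top of $L$, obtaining $p_t$.

So $R_{M_1}(C_1)\cap L$ is a closed subset of $L$ containing $A$. Therefore
$$R_{M_1}(C_1)\cap L=R_M(A).\tag{14}$$

### Step 2. Replacing a chain by one element

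Write $C_1=\{c_1<\dots<c_k\}$, and now put
$$K=L_1\times\{0<\dots<k\},\qquad M_K=(M_1\times\{0\})\cup(\{\hat1\}\times\{0,\dots,k\}),$$
$$G=\{(\hat0,0)\}\cup\{(c_t,t):t\in[k]\},\qquad S=R_{M_1}(C_1)\times\{0,\dots,k\}.$$
Operations in $K$ are componentwise. So $M_K$ is a left modular maximal chain, and $S$ is a closed set containing the chain $G$.

To check (∗), let $g<h=(c_t,t)$. If $x\ge(\hat1,t)$, take $e=h$. Otherwise $g\vee x$ and $h\vee x$ have different second coordinates.

Let $L'=K[G]$, with the chain $M'$ from Lemma 4. Identify $L_1$ with the interval $(L_1\times\{0\})\times\{1\}$, and put $y=((c_k,k),0)$. Lemma 4 gives $R_{M'}(\{y\})\cap L_1\subseteq R_{M_1}(C_1)$.

The meet of $y$ with $((\hat1,t),1)$ is $((c_t,t),0)$. Joining this with the bottom of $L_1$, and then meeting with the top of $L_1$, gives $c_t$. Hence
$$R_{M'}(\{y\})\cap L_1=R_{M_1}(C_1).$$
Together with (14), this proves the main assertion of Theorem D.

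### The consequences

**1.** Take $A=L$. The sublattice generated by $M'\cup\{y\}$ contains $R_{M'}(\{y\})$, so it contains $L$ as an interval. The chain $M'$ remains maximal and left modular in this sublattice.

**2.** Take $A=L=M_3$. Every sublattice of $L'$ containing $M'\cup\{y\}$ contains $M_3$. By (S2), none of them is trim.

**3.** Take $L=2^{[4]}$, with $x_i=[i]$, and let $A=L\setminus\{\{3,4\}\}$.

The set $A$ is closed. Indeed, suppose that $u\cup([i]\cap v)=\{3,4\}$ with $u\subseteq v$ in $A$. Then $u\subsetneq\{3,4\}\subsetneq v$. The first inclusion forces $i\ge3$. The second then puts $1$ or $2$ in $[i]\cap v$, a contradiction.

The poset $A$ is not a lattice, because $\{3\}$ and $\{4\}$ have the two minimal upper bounds $\{1,3,4\}$ and $\{2,3,4\}$. Since $A$ is an interval of $R_{M'}(\{y\})$, the latter is not a lattice either.

By (S4), $m=\{x\wedge y,\ x\vee y:x\in M'\}$ is a maximal chain of $L'$. It satisfies $y\in m\subseteq R_{M'}(\{y\})$. Thus $Q_{M'}(m)=R_{M'}(\{y\})$ is not a lattice. ∎
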